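# THE OPTIMAL BIRATIONALITY BOUND FOR MINIMAL 3-FOLDS OF KODAIRA DIMENSION ZERO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex minimal 3-fold with $K_X\equiv 0$ and let $L$ be a nef and big Weil divisor on $X$. Chen Jiang proved that $|mL|$ and $|K_X+mL|$ give birational maps for $m\ge 17$. We show that they do so for all $m\ge 5$, and that $L^3\ge \frac12$. Both bounds are optimal.

## Introduction

Let $X$ be a minimal 3-fold over $\mathbb C$, that is, a normal projective 3-fold with $\mathbb Q$-factorial terminal singularities and nef canonical divisor. When $K_X\equiv 0$ there is no distinguished polarization, so one works with an arbitrary nef and big Weil divisor $L$. This leads to the following question, studied in [9].

**Problem.** *What is the least integer $m_0$ such that $|mL|$ gives a birational map for every $m\ge m_0$, every minimal 3-fold $X$ with $K_X\equiv0$, and every nef and big Weil divisor $L$ on $X$?*

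The Gorenstein case goes back to Fukuda [6] and Oguiso–Peternell [18], and there $m\ge5$ suffices (see [9]). In general $L$ is not Cartier and its intersection numbers are only rational. Jiang [9] obtained $m_0\le 17$ by means of Reid's Riemann–Roch formula. We prove that $m_0=5$.

**Main Theorem.** *Let $X$ be a minimal 3-fold with $K_X\equiv0$, let $L$ be a nef and big Weil divisor, and let $T\equiv 0$ be a Weil divisor. Then*

*(i) $2L^3$ is an integer, and $L^3$ is an integer unless the Gorenstein index of $X$ is $4$;*

*(ii) $|mL+T|$ gives a birational map onto its image for every $m\ge5$;*

*(iii) there is a pair $(X,L)$ of this kind for which $L^3=\frac12$ and the map given by $|4L|$ is not birational.*

*In particular, $|mL|$ and $|K_X+mL|$ give birational maps for all $m\ge5$.*

We cut down log canonical centres through two very general points, following Ein–Lazarsfeld [3], Kawamata [13] and Helmke [7]. The difficulty is that the 3-fold, a surface or a curve might have small fractional degree. For the 3-fold we use a congruence for triple intersection numbers. A surface moves in a pencil, and we bound its degree through the classification of the general fibre. For a curve, fractional degree forces ramification in the canonical cover, which improves the subadjunction inequality. Finally, volume $\frac12$ is too small for the usual count of multiplicities, so we count leading forms subject to a bound on their log canonical thresholds.

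**Definition.** The *Gorenstein index* $r$ of $X$ is the least positive integer such that $rK_X$ is Cartier. For singularities of pairs we follow [15], except that $a(E;D)$ denotes the *log* discrepancy.

Let $p$ be a smooth point of a normal 3-fold $V$, and let $D$ be an effective $\mathbb Q$-divisor such that $(V,D)$ is lc but not klt at $p$. There is a unique smallest lc centre through $p$, and it is normal at $p$ [13, §1]. We call it the *minimal centre* at $p$. The *deficit* at $p$ (cf. [3], [7]) is
$$d_p(D)=\min_E\frac{a(E;D)}{\operatorname{ord}_E\mathfrak m_p},$$
where $E$ runs over the prime divisors over $V$ with centre $p$. Equivalently, it is the largest $s$ such that $(V,D+\frac s3(H_1+H_2+H_3))$ is lc at $p$, where the $H_i$ are general hyperplane sections through $p$. It vanishes exactly when $p$ is an lc centre. Blowing up $p$ gives
$$d_p(D)\le 3-\operatorname{mult}_pD.\tag{1}$$

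Let $W\ni p$ be a subvariety and $G$ an effective $\mathbb Q$-Cartier divisor not containing $W$. We write $\operatorname{ord}_p(G|_W)\ge q$ if, for sufficiently divisible $k$, a local equation of $kG|_W$ lies in $\mathfrak m_p^{kq}\mathcal O_{W,p}$.

## 1. Preparation

Throughout, $X$, $L$ and $T$ are as in the Main Theorem. We fix an effective $\mathbb Q$-divisor $Z$ such that $L-Z$ is ample. Then $L-\varepsilon Z$ is ample for $0<\varepsilon\le1$, and $L^{\dim W}\cdot W>0$ for every subvariety $W\not\subset\operatorname{Supp}Z$.

**Vanishing Theorem** (Kawamata–Viehweg; see [16, §9.1]). *Let $Y$ be a smooth projective variety and $M$ a nef and big $\mathbb Q$-divisor whose fractional part has simple normal crossing support. Then $H^i(Y,K_Y+\lceil M\rceil)=0$ for $i>0$.*

We need Kawamata's subadjunction [14] and its inversion only for curves. We use the version of Fujino–Hashizume.

**Subadjunction Theorem** ([4, §1]). *Let $V$ be a normal projective variety and $D$ an effective $\mathbb Q$-divisor with $K_V+D$ $\mathbb Q$-Cartier. Let $C$ be a curve which is an lc centre of $(V,D)$, the pair being lc at the generic point of $C$. Let $\nu:\widetilde C\to C$ be the normalization. There is an effective divisor $B_D$ on $\widetilde C$ such that*

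*(a) $(K_V+D)\cdot C\ge 2g(\widetilde C)-2+\deg B_D$;*

*(b) $(V,D)$ is lc at $p\in C$ if and only if the coefficients of $B_D$ at the points over $p$ are at most $1$;*

*(c) $B_{D+G}=B_D+\nu^*G$ for every effective $\mathbb Q$-Cartier $G$ not containing $C$.*

Here $B_D$ is the discriminant. Inequality (a) expresses the nefness of the moduli part, and (c) follows from the definition of the discriminant by thresholds of fibres.

**Lemma 1.1.** *Let $W\not\subset\operatorname{Supp}Z$ be a subvariety of dimension $w\ge1$ and let $P\subset W$ be a finite set. Let $q_p$ $(p\in P)$ be positive rational numbers with*
$$\sum_{p\in P}q_p^w\operatorname{mult}_pW<L^w\cdot W.$$
*Then there is an effective $G\sim_{\mathbb Q}L$, not containing $W$, with $\operatorname{ord}_p(G|_W)\ge q_p$ for all $p\in P$.*

*Proof.* The inequality still holds for the ample divisor $A=L-\varepsilon Z$ when $\varepsilon$ is small. Compare $h^0(W,kA)$ with the Hilbert–Samuel functions at the points of $P$. For large divisible $k$ we obtain a nonzero section of $kA|_W$ lying in $\mathfrak m_p^{kq_p}$ at every $p\in P$. By Serre vanishing it extends to a section $s$ on $X$. Take $G=\frac1k\operatorname{div}(s)+\varepsilon Z$. ∎

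**Lemma 1.2.** *Suppose that $(X,D)$ is lc at a smooth point $p$ and that the minimal centre at $p$ is a surface $S$. Let $G\ge0$ not contain $S$, and suppose $\operatorname{ord}_p(G|_S)\ge q$. If $s\ge 0$ and $(X,D+sG)$ is lc at $p$, then*
$$d_p(D+sG)\le d_p(D)-sq.$$

*Proof.* Near $p$ the surface $S$ is normal. Write $(K_X+D)|_S=K_S+B$ there. By inversion of adjunction [10], $d_p(D)$ and $d_p(D+sG)$ are the lc thresholds of $\mathfrak m_p\mathcal O_S$ with respect to $(S,B)$ and $(S,B+sG|_S)$. Every divisorial valuation $v$ of $S$ with centre $p$ satisfies $v(G|_S)\ge q\,v(\mathfrak m_p)$. The inequality follows. ∎

**Lemma 1.3.** *Let $V$ be a normal projective 3-fold and $D\ge0$ a $\mathbb Q$-divisor with $K_V+D$ $\mathbb Q$-Cartier. Let $P$ be a nonempty finite set of smooth points of $V$ at which $(V,D)$ is lc with the same minimal centre, a curve $C$. Then*

*(i) $d_p(D)\le1$ for $p\in P$;*

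*(ii) $(K_V+D)\cdot C\ge 2g(\widetilde C)-2+\sum_{p\in P}\bigl(1-d_p(D)\bigr)$;*

*(iii) if $G\ge0$ is $\mathbb Q$-Cartier, does not contain $C$, and $\operatorname{ord}_p(G|_C)\ge q>0$ at some $p\in P$, then $\operatorname{lct}_p(V,D;G)\le d_p(D)/q$.*

*Proof.* The curve $C$ is smooth at $p$, so a general hyperplane section through $p$ meets it transversally there. By (b) and (c) of the Subadjunction Theorem, the coefficient of $B_D$ at $p$ is $1-d_p(D)$. Now (i) follows from $B_D\ge0$, (ii) from (a), and (iii) from (b) and (c). ∎

The next lemma refines the count of conditions imposed by a multiple point. Estimating the rank of the restriction to the exceptional plane is an idea of Fujita [5]. The passage from leading forms to initial monomials is also used in [19].

**Lemma 1.4.** *Let $j$ and $u\ge2$ be integers with $j/3<u<j/2$. Let $U$ be a vector space of forms of degree $j$ in three variables. Suppose that every nonzero element of $U$ is the leading form of a function germ on $(\mathbb C^3,0)$ with lc threshold at most $1/u$. Then*
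$$\dim U\le\tfrac12\max\{\,j^2-4u^2,\ (j-u)^2\,\}+2j+1.$$

*Proof.* We may assume $U\ne0$. A germ degenerates to its leading form, so semicontinuity [2] gives $\operatorname{lct}_0(f)\le 1/u<1$ for every nonzero $f\in U$. Let $\mathfrak a$ be the ideal generated by $U$. A general $f\in U$ has threshold $\min\{1,\operatorname{lct}_0\mathfrak a\}$ [16, §9.2], so $\operatorname{lct}_0\mathfrak a\le1/u$.

Let $\Gamma\subset\mathbb Z_{\ge0}^3$ be the set of lexicographic initial exponents of the nonzero elements of $U$. It has $\dim U$ elements. A one-parameter group of diagonal matrices degenerates $U$ to the span of the corresponding monomials. Hence the ideal generated by these monomials also has threshold at most $1/u$.

By Howald's theorem [8], the point $(u,u,u)$ is not in the interior of the Newton polyhedron of this ideal. So there is a nonzero $w\in\mathbb R_{\ge0}^3$ with
$$\langle w,\beta\rangle\ge u(w_1+w_2+w_3)\qquad(\beta\in\Gamma).$$
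Since $\beta_1+\beta_2+\beta_3=j<3u$, the $w_i$ are not all equal, and the inequalities remain true after subtracting $\min_i w_i$ from each $w_i$. After scaling and renumbering we may therefore take $w=(1,s,0)$ with $0\le s\le1$. Thus $\Gamma$ injects into the set of lattice points of the polygon
$$\Pi_s=\{\beta_1,\beta_2\ge0,\quad \beta_1+\beta_2\le j,\quad \beta_1+s\beta_2\ge(1+s)u\}.$$

Put $s_0=u/(j-u)<1$. If $s\ge s_0$, then $\Pi_s$ is obtained from the triangle of area $j^2/2$ by removing a corner of area $(1+s)^2u^2/(2s)\ge2u^2$. If $s\le s_0$, then $\Pi_s$ is a triangle of area
$$\frac{(j-u-su)^2}{2(1-s)}.$$
This is a convex function of $s$, so its maximum on $[0,s_0]$ is attained at an endpoint. In all cases the area is at most $\frac12\max\{j^2-4u^2,(j-u)^2\}$.

The number of lattice points in a convex polygon is at most its area plus half its perimeter plus one. The perimeter of $\Pi_s$ is less than $4j$, and the lemma follows. ∎

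**Lemma 1.5.** *Let $x\ne y$ be smooth points of $X$ outside $\operatorname{Supp}Z$. Suppose that $D\equiv tL$ is effective, that $(X,D)$ is lc at $x$ with minimal centre $\{x\}$, and that $(X,D)$ is not lc at $y$. Then for every integer $m>t$ some section of $\mathcal O_X(mL+T)$ vanishes at $y$ but not at $x$.*

*Proof.* Since $L-Z$ is ample, there is an effective $G\sim_{\mathbb Q}L$ which passes through $x$ and contains no positive-dimensional lc centre through $x$. For small rational $\varepsilon>0$ put
$$D'=(1-\varepsilon)D+\eta G,\qquad \eta=\operatorname{lct}_x(X,(1-\varepsilon)D;G).$$
Then $\eta\to0$ as $\varepsilon\to0$. Computing on a fixed log resolution, we see that for small $\varepsilon$ the point $x$ is isolated in the non-klt locus of $(X,D')$. The point $y$ still lies in that locus, and $D'\equiv t'L$ with $t'<m$.

Let $\pi:Y\to X$ be a log resolution of all the divisors involved, and put $M=\pi^*(mL+T-K_X-D')$. This divisor is nef and big. The sheaf $\mathcal F=\pi_*\mathcal O_Y(K_Y+\lceil M\rceil)$ is a subsheaf of $\mathcal O_X(mL+T)$. On the smooth locus it equals $\mathcal O_X(mL+T)\otimes\mathcal J(D')$, where $\mathcal J(D')$ is the multiplier ideal.

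The Vanishing Theorem and the Leray spectral sequence give $H^1(X,\mathcal F)=0$. The quotient $\mathcal O_X(mL+T)/\mathcal F$ has a nonzero direct summand supported at $x$, and $y$ lies in the support of the complementary summand. Lift a section which generates the first summand and is zero in the second. ∎

## 2. Proof of the main theorem

### 2.1 A congruence for intersection numbers

We use three known results.

**(A)** (Kawamata [12, §5].) At a terminal 3-fold point, every $\mathbb Q$-Cartier Weil divisor is locally linearly equivalent to a multiple of the canonical divisor. In particular, it is Cartier if the point is Gorenstein.

**(B)** (Reid [20, §10].) The 3-fold $X$ has a basket of points $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$, with $\gcd(b_Q,r_Q)=1$ and $r=\operatorname{lcm}(r_Q)$. By (A), a Weil divisor $D$ has local classes $i_Q(D)\in\mathbb Z/r_Q$. They are additive in $D$, and $i_Q(K_X)=1$. Since $K_X\equiv0$, the Riemann–Roch formula reads
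$$\chi(\mathcal O_X(D))=\chi(\mathcal O_X)+\tfrac16D^3+\tfrac1{12}D\cdot c_2(X)+\sum_Qc_Q(i_Q(D)).$$
Here, for any representative $i\ge0$,
$$c_Q(i)=-i\,\frac{r_Q^2-1}{12r_Q}+\sum_{l=0}^{i-1}\frac{\overline{lb_Q}\,(r_Q-\overline{lb_Q})}{2r_Q},$$
and the bar denotes the least non-negative residue modulo $r_Q$. Moreover,
$$\sum_Q\Bigl(r_Q-\frac1{r_Q}\Bigr)=24\chi(\mathcal O_X).\tag{2}$$

**(C)** (Kawamata [11], Morrison [17]; see also [9].) One has $K_X\sim_{\mathbb Q}0$. If $r>1$, then $q(X)=0$, and either $r\in\{2,3,4,6\}$, or $r\in\{5,8,10,12\}$ and $\chi(\mathcal O_X)=1$.

Congruences of the following type, with one factor equal to the canonical divisor, are used for 3-folds of general type in [1, §2].

**Lemma 2.1.1.** *For any Weil divisors $D_1,D_2,D_3$ on $X$,*
$$D_1\cdot D_2\cdot D_3\equiv\sum_Q\frac{b_Q^2}{r_Q}\,i_Q(D_1)\,i_Q(D_2)\,i_Q(D_3)\pmod{\mathbb Z}.$$

*Proof.* Modulo $\mathbb Z$, the number $u(r_Q-u)/(2r_Q)$ depends only on $u$ modulo $r_Q$. So the bars in $c_Q(i)$ may be dropped modulo $\mathbb Z$. What results is a cubic polynomial in $i$ with leading coefficient $-b_Q^2/(6r_Q)$.

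Now apply (B) to the integer
$$\sum_{J\subset\{1,2,3\}}(-1)^{3-|J|}\,\chi\Bigl(\mathcal O_X\Bigl(\sum_{j\in J}D_j\Bigr)\Bigr).$$
All terms of degree at most two cancel, and the cubic terms give the congruence. ∎

**Proposition 2.1.2.** *If $r\ne4$, then $L^3\in\mathbb Z$. If $r=4$, then $L^2\cdot D\in\frac12\mathbb Z$ for every Weil divisor $D$.*

*Proof.* Write $i_Q=i_Q(L)$. Applying Lemma 2.1.1 with at least one factor $K_X$ gives
$$\sum_Q\frac{b_Q^2\,i_Q^{\,k}}{r_Q}\in\mathbb Z\qquad(k=0,1,2).\tag{3}$$
Consequently, for every monic cubic polynomial $f$ with integer coefficients,
$$L^3\equiv\sum_Q\frac{b_Q^2\,f(i_Q)}{r_Q}\pmod{\mathbb Z}.\tag{4}$$

Put $f_0(i)=i(i-1)(i-2)$. Its values are divisible by $6$, and they are divisible by $8$ when $i$ is even. Taking $f=f_0$ settles the cases $r=1,2,3,6$. If $r=4$, apply Lemma 2.1.1 to $L$, $L-K_X$ and $D$, and use that $i_Q(i_Q-1)$ is even.

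In the remaining cases $\chi(\mathcal O_X)=1$. Solving (2) gives the following possible lists of indices $r_Q$.

| $r$ | indices |
|---|---|
| $5$ | $5,5,5,5,5$ |
| $8$ | $2,2,2,4,8,8$ |
| $10$ | $2,2,2,5,5,10$ |
| $12$ | $2,2,3,3,4,12$ or $3,3,3,3,4,4,6$ |

*Case 1. $r=5$ or $10$.* By (4) with $f=f_0$, the denominator of $L^3$ divides $5$. Consider the residues $i_Q \bmod 5$ at the points with $5\mid r_Q$. If at most three distinct residues occur, choose $f$ vanishing at all of them modulo $5$. Then (4) gives $L^3\in\mathbb Z$. This always applies when $r=10$.

Let $r=5$. Each $b_Q^2$ is $\pm1$ modulo $5$, and by (3) their sum is zero modulo $5$. So all five are congruent, and (3) gives $\sum i_Q\equiv0\pmod5$. If exactly four residues occurred, this sum would be the repeated residue minus the missing one, which is nonzero. If all five occur, then $\sum i_Q^3\equiv0\pmod 5$, and again $L^3\in\mathbb Z$.

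*Case 2. $r=8$ or $12$.* Adding a multiple of $K_X$ to $L$ translates all the $i_Q$ and does not change $L^3$. By (4) with $f=f_0$, it suffices to arrange that $i_Q$ is even whenever $4\mid r_Q$.

If $r=12$, there are two such points. Make $i_Q=0$ at one of them. Then (3) with $k=1$ shows that $i_Q$ is even at the other.

If $r=8$, make $i_Q=0$ at one point of index $8$. By (3) with $k=1$, $i_Q$ is even at the other point of index $8$. By (3) with $k=2$, it is then even at the point of index $4$. ∎

This proves part (i) of the Main Theorem. In particular $L^3\ge\frac12$.

### 2.2 Subvarieties through a very general point

Let $\pi:Y\to X$ be any resolution, with exceptional prime divisors $E_j$. Since $X$ is terminal and $L$ is a Weil divisor, we can write
$$K_Y\equiv\sum_j a_jE_j\quad(a_j>0),\qquad \pi^*L=A+\sum_j e_jE_j,\tag{5}$$
where $A$ is an integral divisor and $e_j\in\mathbb Q$.

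Fix a resolution $Y_0\to X$ which is an isomorphism over the smooth locus. Choose a countable union $\Sigma$ of proper closed subsets of $X$, containing $\operatorname{Sing}X\cup\operatorname{Supp}Z$, with two further properties.

**(P1)** If $C\not\subset\Sigma$ is an irreducible curve and $C_0\subset Y_0$ is its strict transform, then $K_{Y_0}\cdot C_0\le2g(\widetilde C)-2$.

**(P2)** If $r>1$ and $S\not\subset\Sigma$ is a prime divisor, then $h^0(X,\mathcal O_X(S))\ge2$.

For (P1), the maps from smooth projective curves to $Y_0$ which are birational onto their image form countably many families. We put the loci swept out by the non-dominant families into $\Sigma$. For a dominant family the inequality is the ramification formula, applied to a two-dimensional dominant subfamily. For (P2), the class group of $X$ is countable because $q(X)=0$. So only countably many prime divisors have $h^0=1$.

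**Proposition 2.2.1.** *Every prime divisor $S\not\subset\Sigma$ satisfies $L^2\cdot S\ge1$.*

*Proof.* Put $a=L^2\cdot S>0$ and $b=L\cdot S^2$. If $r=1$, then $L$ is Cartier and $a$ is an integer. So let $r>1$, and suppose that $a<1$.

By (P2), $S$ belongs to a pencil. This pencil has no fixed part because $S$ is prime. Take a resolution $\pi:Y\to X$ on which it defines a morphism to $\mathbb P^1$. The base of the Stein factorization is rational since $q(X)=0$. It has degree one over $\mathbb P^1$, since otherwise $S$ would be a sum of two nonzero effective divisors. Thus a general fibre $F$ is a smooth irreducible surface, mapping birationally onto a divisor $S'\sim S$.

Put $N=\pi^*L|_F$. It is nef and $N^2=a$. Since the different on the normalization of $S'$ is effective, adjunction gives
$$N\cdot K_F\le L\cdot(K_X+S')\cdot S'=b.$$
By (5), $K_F\equiv\sum a_jE_j|_F$ is numerically equivalent to an effective divisor, so $\kappa(F)\ge0$. Let $\sigma:F\to F_0$ be the contraction onto the minimal model. We claim that $b\ge\sqrt a$.

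*Case 1. $\kappa(F)=2$.* The Hodge index theorem gives
$$b\ge N\cdot\sigma^*K_{F_0}\ge\sqrt{aK_{F_0}^2}\ge\sqrt a.$$

*Case 2. $\kappa(F)=1$.* The class $\sigma^*K_{F_0}$ is a positive multiple of a general elliptic fibre $\Gamma$. As $K_F\cdot\Gamma=0$ and all $a_j>0$, we have $E_j\cdot\Gamma=0$ for every $j$. Therefore $N\cdot\sigma^*K_{F_0}=A|_F\cdot\sigma^*K_{F_0}$ is an integer. It is positive because $N$ is big. Hence $b\ge1>\sqrt a$.

*Case 3. $\kappa(F)=0$.* The effective divisor $\sigma_*(\sum a_jE_j|_F)$ is numerically trivial, hence zero. So all the $E_j|_F$ are $\sigma$-exceptional, and $N_0=\sigma_*N$ is an integral divisor.

Let $R_k$ be the total transforms on $F$ of the exceptional curves of the blow-ups composing $\sigma$. Write $N=\sigma^*N_0-\sum n_kR_k$. Then $n_k=N\cdot R_k\ge0$ and $\sum n_k=N\cdot K_F\le b$. The integer $N_0^2=a+\sum n_k^2$ is positive, and it is even because $K_{F_0}\equiv0$. Thus $a+b^2\ge2$, and $b>1>\sqrt a$.

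This proves the claim. The Hodge index theorem on $X$ now gives $a^2\ge L^3\,b\ge L^3\sqrt a$, that is,
$$a\ge(L^3)^{2/3}.$$
Since $a<1$, Proposition 2.1.2 forces $L^3=\frac12$ and $r=4$. Then $\frac12<2^{-2/3}\le a<1$, whereas $a\in\frac12\mathbb Z$ by the same proposition. This is a contradiction. ∎

**Proposition 2.2.2.** *Let $D\equiv tL$ be effective. Let $P\subset X\setminus\Sigma$ be a nonempty finite set of points at which $(X,D)$ is lc with the same minimal centre, a curve $C$. If $L\cdot C\notin\mathbb Z$, then*
$$t\,(L\cdot C)\ge3+\sum_{p\in P}\bigl(1-d_p(D)\bigr).$$

*Proof.* Apply (5) to $Y_0$. Since $L\cdot C$ is not an integer, the strict transform $C_0$ meets some $E_j$. Hence $K_{Y_0}\cdot C_0>0$, and $g(\widetilde C)\ge2$ by (P1).

Let $\rho:X'\to X$ be the cyclic cover defined by the torsion class $K_X$. It is étale over the smooth locus, $X'$ is terminal, and $K_{X'}\sim0$. By (A), $\rho^*L$ is Cartier. Let $C'$ be a component of $\rho^{-1}(C)$. The induced map $\widetilde C'\to\widetilde C$ is a cyclic cover, say of degree $h$.

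The line bundle $\rho^*L|_{\widetilde C'}$ is equivariant for the Galois group of this cover. If the cover were étale, the bundle would descend to a line bundle of degree $L\cdot C$ on $\widetilde C$, which is impossible. So the cover is ramified.

The local monodromies of an abelian cover of a compact curve have product one. Hence there are at least two branch points, and each contributes at least $h/2$ to the Hurwitz formula. Therefore
$$2g(\widetilde C')-2\ge h\bigl(2g(\widetilde C)-2\bigr)+h\ge3h.$$

Over each $p\in P$ lie exactly $h$ points of $C'$. At each of them $(X',\rho^*D)$ is lc, with minimal centre $C'$ and deficit $d_p(D)$. Lemma 1.3(ii) on $X'$ gives
$$ht\,(L\cdot C)=(K_{X'}+\rho^*D)\cdot C'\ge3h+h\sum_{p\in P}\bigl(1-d_p(D)\bigr).\qquad∎$$

### 2.3 Proof of the main theorem

Fix two distinct points $x,y\in X\setminus\Sigma$. For $d\ge0$ put
$$\varphi(d)=\min\Bigl\{2d,\ \frac{3d+1}2\Bigr\}.$$
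The slopes of $\varphi$ are at least $\frac32$, and $\varphi(d)=2d$ for $d\le1$.

For an effective $\mathbb Q$-divisor $D\equiv tL$, let $P(D)$ be the set of points of $\{x,y\}$ at which $(X,D)$ is lc. We call $D$ *admissible* if $(X,D)$ is klt at neither $x$ nor $y$, the set $P(D)$ is nonempty, and
$$t+\varphi(d_p(D))<5\qquad\text{for all }p\in P(D).\tag{6}$$

**Proposition 2.3.1.** *An admissible divisor exists.*

*Proof.* Suppose that none exists. For large $k$ divisible by $r$, let $V_j\subset H^0(X,kL)$ be the space of sections with multiplicity at least $j$ at both $x$ and $y$.

Let $j>0$ and $0\ne s\in V_j$. Put
$$\tau=\frac jk,\qquad G=\frac1k\operatorname{div}(s),\qquad t=\max\{\operatorname{lct}_x(G),\operatorname{lct}_y(G)\}.$$
The divisor $tG$ is klt at neither point and is lc at one of them at least. Where it is lc, its deficit is at most $3-\tau t$ by (1). So (6) holds if either
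$$t+5-\tfrac32\tau t<5\qquad\text{or}\qquad t+6-2\tau t<5.$$
As $tG$ is not admissible, we conclude that $\tau\le\frac23$ and $t(2\tau-1)\le1$. In other words:

- $V_j=0$ for $j>2k/3$;
- if $j>k/2$, every nonzero $s\in V_j$ has lc threshold at most $1/(2j-k)$ at both $x$ and $y$.

Taking terms of degree $j$ embeds $V_j/V_{j+1}$ into $U_{j,x}\oplus U_{j,y}$, where $U_{j,p}$ is the image of $V_j$ in $\mathfrak m_p^j/\mathfrak m_p^{j+1}$. For $3k/5<j<2k/3$, Lemma 1.4 applies to both spaces with $u=2j-k$. For the other $j\le 2k/3$ we use $\dim U_{j,p}\le\binom{j+2}2$.

Summing over $j$, and letting $k\to\infty$ in $h^0(X,kL)=\frac16L^3k^3+O(k^2)$, we obtain
$$L^3\le6\int_0^{2/3}\psi(\tau)\,d\tau,$$
where
$$\psi(\tau)=\begin{cases}\tau^2,&0\le\tau\le\frac35,\\[2pt] \tau^2-4(2\tau-1)^2,&\frac35<\tau\le\frac58,\\[2pt] (1-\tau)^2,&\frac58<\tau\le\frac23.\end{cases}$$
The right-hand side equals
$$2\left[\Bigl(\frac58\Bigr)^3-2\Bigl(\frac1{64}-\frac1{125}\Bigr)+\Bigl(\frac38\Bigr)^3-\frac1{27}\right]=\frac{17}{32}+\frac4{125}-\frac2{27}<0.49.$$
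This contradicts $L^3\ge\frac12$. ∎

**Theorem 2.3.2.** *For every $m\ge5$ the system $|mL+T|$ gives a birational map onto its image.*

*Proof.* We first show that some section of $mL+T$ vanishes at exactly one of $x$ and $y$. Start with an admissible divisor $D\equiv tL$.

*Step 1. Reduction to a common minimal centre.*

Suppose that $P(D)=\{x,y\}$ and that the minimal centres $W_x$ and $W_y$ differ. By minimality we cannot have both $x\in W_y$ and $y\in W_x$. Say $x\notin W_y$. Choose an effective $G\sim_{\mathbb Q}L$ containing $W_y$ and not passing through $x$. For small $\varepsilon>0$, the divisor $D+\varepsilon G$ is not lc at $y$ and agrees with $D$ near $x$. It is again admissible.

So we may assume that all points of $P=P(D)$ have the same minimal centre $W$. We make this reduction again after each of Steps 2 and 3. Write $d_p=d_p(D)$.

In both steps we shall choose an effective $G\sim_{\mathbb Q}L$ which passes through $P$ and does not contain $W$, and put
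$$s=\max_{p\in P}\operatorname{lct}_p(X,D;G),\qquad D'=D+sG\equiv(t+s)L.\tag{7}$$
Then $\emptyset\ne P(D')\subset P$. At each point of $P(D')$ the minimal centre of $(X,D')$ lies in $W\cap\operatorname{Supp}G$, so it has smaller dimension than $W$. Only (6) remains to be checked for $D'$.

*Step 2. The centre $W$ is a surface.*

Let $\mu_p=\operatorname{mult}_pW$. By (1), $0<d_p\le3-\mu_p$. So either $\mu_p=1$, or $\mu_p=2$ and $d_p\le1$. Put $q_p=\frac23$ in the first case and $q_p=q$ in the second, where $q$ is a rational number slightly less than $\frac12$. By Proposition 2.2.1,
$$\sum_{p\in P}\mu_pq_p^2<1\le L^2\cdot W.$$
Take $G$ from Lemma 1.1 and define $D'$ by (7). For $p\in P(D')$, Lemma 1.2 gives
$$0\le d_p(D')\le d_p-sq_p.$$

If $\mu_p=1$, the slope bound for $\varphi$ yields
$$t+s+\varphi(d_p(D'))\le t+\varphi(d_p)<5.$$
If $\mu_p=2$, then $s\le1/q$, and
$$t+s+\varphi(d_p(D'))\le t+2d_p+\frac{1-2q}{q}.$$
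This is less than $5$ when $q$ is close enough to $\frac12$. Thus $D'$ is admissible.

*Step 3. The centre $W$ is a curve.*

By Lemma 1.3(i), $d_p\le1$, so (6) reads $t+2d_p<5$. Put $\xi=L\cdot W>0$. We claim that $\xi\ge|P|/2$.

This is clear if $\xi\ge1$. Suppose $\xi<1$, so that Proposition 2.2.2 applies. If $P=\{x,y\}$, it gives
$$t\xi\ge5-d_x-d_y>t,$$
which is absurd. If $|P|=1$, it gives $t\xi\ge3$, so $\xi>\frac35$. This proves the claim.

Choose a rational $q<\frac12$ so close to $\frac12$ that $t+d_p/q<5$ for all $p\in P$. Take $G$ from Lemma 1.1 with all $q_p=q$, and define $D'$ by (7). By Lemma 1.3(iii), $t+s<5$. The points of $P(D')$ are lc centres of $(X,D')$, so their deficits vanish. Thus $D'$ is admissible.

*Step 4. Conclusion.*

After at most two cuts we reach an admissible $D\equiv tL$ whose common minimal centre $W$ is a point. Then $P(D)$ consists of that point alone, and $(X,D)$ is not lc at the other one. Since $t<5\le m$, Lemma 1.5 provides a section of $mL+T$ vanishing at exactly one of $x$ and $y$.

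In particular $|mL+T|$ is nonempty. If its map were not birational onto its image, a very general fibre would contain two distinct points outside $\Sigma$ and outside the base locus. No section vanishes at exactly one of two such points. This contradiction proves the theorem. ∎

**Corollary 2.3.3.** *The conclusion of Theorem 2.3.2 also holds if $L$ is a big Weil divisor whose stable base locus contains no divisor.*

*Proof.* Take an effective $\Delta\sim_{\mathbb Q}L$ and run a $(K_X+\varepsilon\Delta)$-MMP for small $\varepsilon>0$. A contracted divisor would lie in the stable base locus of $L$, so every step is a flop. We arrive at a minimal 3-fold with $K\equiv0$ on which the transform of $L$ is nef and big and the transform of $T$ is numerically trivial. The spaces of sections are unchanged. ∎

**Example 2.3.4.** Let $X'\subset\mathbb P(1,1,1,1,4)$ be the hypersurface
$$w^2=x_0x_2(x_0^6+x_2^6)+x_1x_3(x_1^6+x_3^6).$$
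It is a smooth double cover of $\mathbb P^3$ with $K_{X'}\sim0$ and $\mathcal O_{X'}(1)^3=2$. With $\zeta=\sqrt{-1}$, consider the automorphism of order four
$$g(x_0,x_1,x_2,x_3,w)=(x_0,\ \zeta x_1,\ \zeta^2x_2,\ \zeta^3x_3,\ \zeta w).$$

The fixed locus of $g^2$ consists of the sixteen points of $X'$ with $w=x_1=x_3=0$ or $w=x_0=x_2=0$. At these points $g^2$ acts as $-1$ on the tangent space. The fixed points of $g$ are the four points at which only one $x_j$ is nonzero. At such a point the functions $x_{j+1}/x_j$, $x_{j+3}/x_j$ and $w/x_j^4$ (indices modulo $4$) are local coordinates, with eigenvalues $\zeta,\zeta^{-1},\zeta$.

Hence $X=X'/\langle g\rangle$ has only terminal quotient singularities, of types $\frac12(1,1,1)$ and $\frac14(1,-1,1)$, and $K_X\equiv0$. Let $L$ be the image of $\{x_0=0\}$. It is an ample Weil divisor with $L^3=\frac24=\frac12$.

The sections of $4L$ are the $g$-invariant forms of degree four. None of them involves $w$. So the map given by $|4L|$ factors through the double cover $X\to\mathbb P^3/\langle g\rangle$ and is not birational.

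Parts (i), (ii) and (iii) of the Main Theorem are now given by Proposition 2.1.2, Theorem 2.3.2 and Example 2.3.4 respectively.

## 3. Open problems

**3.1.** Example 2.3.4 shows that $|4L|$ can fail to be birational when $X$ is not Gorenstein. Which non-Gorenstein pairs $(X,L)$ have this property? Which pairs have $L^3=\frac12$?

**3.2.** Terminality is used in (A) and in the strict positivity of the coefficients $a_j$ in (5). If $X$ is only canonical, the pull-back of $L$ to a terminalization need not be an integral divisor, so the Main Theorem does not apply.

**Question.** *What are the optimal bounds for volume and birationality of nef and big $\mathbb Q$-Cartier Weil divisors on canonical 3-folds with $K_X\equiv0$?*

## References

[1] P. Bie, P. Du, Z. Yu, *The minimum canonical volume of threefolds of general type*, arXiv:2611.12786.

[2] J.-P. Demailly, J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. **34** (2001), 525–556.

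[3] L. Ein, R. Lazarsfeld, *Global generation of pluricanonical and adjoint linear series on smooth projective threefolds*, J. Amer. Math. Soc. **6** (1993), 875–903.

[4] O. Fujino, K. Hashizume, *Adjunction and inversion of adjunction*, Nagoya Math. J. **249** (2023), 119–147.

[5] T. Fujita, *Remarks on Ein–Lazarsfeld criterion of spannedness of adjoint bundles of polarized threefolds*, arXiv:alg-geom/9311013.

[6] S. Fukuda, *A note on Ando's paper "Pluricanonical systems of algebraic varieties of general type of dimension $\le5$"*, Tokyo J. Math. **14** (1991), 479–487.

[7] S. Helmke, *On Fujita's conjecture*, Duke Math. J. **88** (1997), 201–216.

[8] J. Howald, *Multiplier ideals of monomial ideals*, Trans. Amer. Math. Soc. **353** (2001), 2665–2671.

[9] C. Jiang, *On birational geometry of minimal threefolds with numerically trivial canonical divisors*, Math. Ann. **365** (2016), 49–76; arXiv:1501.05745.

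[10] M. Kawakita, *Inversion of adjunction on log canonicity*, Invent. Math. **167** (2007), 129–133.

[11] Y. Kawamata, *On the plurigenera of minimal algebraic 3-folds with $K\equiv0$*, Math. Ann. **275** (1986), 539–546.

[12] Y. Kawamata, *Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces*, Ann. of Math. **127** (1988), 93–163.

[13] Y. Kawamata, *On Fujita's freeness conjecture for 3-folds and 4-folds*, Math. Ann. **308** (1997), 491–505.

[14] Y. Kawamata, *Subadjunction of log canonical divisors, II*, Amer. J. Math. **120** (1998), 893–899.

[15] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[16] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[17] D. Morrison, *A remark on Kawamata's paper "On the plurigenera of minimal algebraic 3-folds with $K\equiv0$"*, Math. Ann. **275** (1986), 547–553.

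[18] K. Oguiso, T. Peternell, *On polarized canonical Calabi–Yau threefolds*, Math. Ann. **301** (1995), 237–248.

[19] OpenAI, *Fujita's freeness conjecture*, preprint, 2026, github.com/openai/math.

[20] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. **46**, Part 1, Amer. Math. Soc., 1987, 345–414.
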